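\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\begin{document}

\title{A short proof of the Lin--Zhou conjecture on the distance spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brualdi--Hoffman problem, settled by Rowlinson, asks how large the adjacency spectral radius of a graph with $m$ edges can be. Lin and Zhou asked how small the distance spectral radius of a connected graph with $m$ edges can be. Write $m=\binom{n-1}{2}+s$ with $1\le s\le n-1$. They conjectured, and proved for large $s$, that the only minimizer is the complement of $s+1$ disjoint paths of nearly equal orders on $n$ vertices. Chen, Li and Li proved the conjecture, starting from a structure theorem of Lin and Zhou.

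We give a short self-contained proof that treats all $s$ at once and needs no structure theorem. Its ingredients are a quadratic identity, an explicit test vector, and the concavity of $\tanh$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$, the symbols $e(G)$, $d_G(v)$, $A(G)$ and $\overline G$ stand for its number of edges, the degree of a vertex $v$, its adjacency matrix and its complement. The path of order $k\ge1$ is $P_k$, and an isolated vertex counts as both a path and a tree. As usual, $I$ is the identity matrix, $\one$ is the vector of ones, and $J=\one\one^\T$.

\subsection{The Brualdi--Hoffman problem}

Brualdi and Hoffman \cite{BH1985} conjectured that, among graphs with a given number of edges, the adjacency spectral radius is largest for a clique with one further vertex that carries the leftover edges. Friedland \cite{Fri1985} and Stanley \cite{Sta1987} obtained partial results, and Rowlinson \cite{Row1988} proved the conjecture. In this extremal graph all the missing edges meet a single vertex. In the problem below they turn out to be spread evenly.

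\subsection{The problem for the distance matrix}

For a connected graph $G$, let $D(G)$ be the matrix of distances between its vertices. The largest eigenvalue $\rho(G)$ of $D(G)$ is the \emph{distance spectral radius}. The spectrum of $D(G)$ has been studied since the work of Graham and Pollak \cite{GP1971}; see \cite{AH2014} for a survey.

Lin and Zhou \cite{LZ2026} posed the problem of minimizing $\rho$ over the class $\mathcal G(m)$ of connected graphs with $m\ge3$ edges. Define the integers $n\ge3$ and $s$ by
\begin{equation}\label{eq-ns}
m=\binom{n-1}{2}+s,\qquad 1\le s\le n-1,
\end{equation}
so that $n=\lceil\frac12(1+\sqrt{8m+1})\rceil$. For $1\le c\le n$, let $P_{n,c}$ be the forest on $n$ vertices made of $c$ paths whose orders differ by at most one. It has $n-c$ edges, so $\overline{P_{n,s+1}}$ has $m$ edges. Lin and Zhou showed that $\overline{P_{n,s+1}}$ is the only minimizer when $s\ge\frac{n-6}{2}$, and predicted the same answer in the other cases.

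\begin{conj}[Lin--Zhou \cite{LZ2026}]\label{conj}
If $1\le s\le\frac{n-7}{2}$, then $\overline{P_{n,s+1}}$ is the only graph of minimum distance spectral radius in $\mathcal G(m)$.
\end{conj}

Chen, Li and Li \cite[Theorems 1.2 and 1.3]{CLL2026} confirmed the conjecture, and so completed the following theorem. The purpose of this note is to give a simpler proof of it.

\begin{thm}[Lin--Zhou \cite{LZ2026}, Chen--Li--Li \cite{CLL2026}]\label{main}
Let $m\ge3$, and let $n$ and $s$ be given by \eqref{eq-ns}. Every $G\in\mathcal G(m)$ satisfies
\[
\rho(G)\ge\rho\bigl(\overline{P_{n,s+1}}\bigr),
\]
and equality holds exactly when $G\cong\overline{P_{n,s+1}}$.
\end{thm}

The existing proof has two layers. First, by a sequence of edge-switching arguments, Lin and Zhou settle the case where $\overline G$ is a forest, and show that for $s<\frac{n-2}{2}$ the complement of a minimizer consists of cycles and $s+1$ nontrivial paths \cite[Theorem 1.2]{LZ2026}. Chen, Li and Li then compare the surviving graphs through the function $\Phi_H(\lambda)=\one^\T(\lambda I-A(H))^{-1}\one$, where $H=\overline G$. They compute it for paths and cycles, estimate its increments, balance the paths, and finally remove the cycles. The range $s\ge\frac{n-2}{2}$ is handled separately by counting walks.

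\paragraph{Our approach.}
We bound $\rho(G)$ from below for an arbitrary $G\in\mathcal G(m)$ with one test vector, written as $\one-\bm y$. In terms of $\bm y$, the relevant quadratic form is a square, plus a constant, plus one term for each component of $\overline G$ (Lemma \ref{lem-identity}). A component on which $\bm y$ vanishes contributes nothing. We may therefore keep $s+1$ tree components and ignore the rest of $\overline G$, whatever it looks like. A tree that is not a path is dealt with by placing $\bm y$ on three of its leaves (Lemma \ref{lem-tree}). What remains is an inequality for a decreasing convex function of the orders of these trees (Lemma \ref{lem-balance}). The only outside tools are the Perron--Frobenius theorem and the Rayleigh principle.

Several ideas come from the earlier papers. Working with $J+A(\overline G)$ one component at a time at a fixed $\lambda$, solving a recurrence along a path, and using convexity in its order are taken from \cite{CLL2026}. Indeed, the function $f$ below is related to theirs by $(\lambda-2)^2\Phi_{P_k}(\lambda)=(\lambda-2)k-2+f(k)$. Claim \ref{claim-order} and the count of tree components follow \cite{LZ2026}, where a vector that is constant on the cyclic components is also used. Lemmas \ref{lem-tree} and \ref{lem-balance} have counterparts for walks: the path has the fewest walks among trees of given order \cite{BT2012}, which extends a theorem of Csikv\'ari \cite{Csi2010} on closed walks, and balancing two paths does not increase the number of walks \cite[Lemma 3.1]{Zhang2026}. None of these results is assumed here. The simplification comes from the identity in Lemma \ref{lem-identity} and the choice of $\bm y$.

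\section{Proof of the main result}

Given a real number $\lambda$ and a graph $H$, put $M_H=\lambda I-A(H)$, and let $\bm b_H$ be the vector with entries $2-d_H(v)$. For $\bm y\in\mathbb R^{V(H)}$, define
\[
Q_H(\bm y)=2\,\bm b_H^\T\bm y-\bm y^\T M_H\,\bm y .
\]
Note that $Q_H(\bm 0)=0$, and that $Q_H(\bm y)$ is the sum of $Q_K(\bm y|_K)$ over the components $K$ of $H$.

\subsection{A quadratic identity}

\begin{lemma}\label{lem-identity}
Let $H$ have $n$ vertices and $n-c$ edges. Put $\mu=\lambda-2$ and $\kappa=\mu(\mu-n)+2c$. If $\bm x+\bm y=\one$, then
\begin{equation}\label{eq-identity}
\bm x^\T\bigl(J+A(H)-\lambda I\bigr)\bm x=(\one^\T\bm x-\mu)^2+Q_H(\bm y)-\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\one^\T\bm x$, so that $\one^\T\bm y=n-\sigma$. We have $M_H\one=\mu\one+\bm b_H$ and $\one^\T\bm b_H=2n-2e(H)=2c$. Expanding $\bm x=\one-\bm y$ gives
\[
\bm x^\T M_H\bm x=(\mu n+2c)-2\mu(n-\sigma)-Q_H(\bm y)=2\mu\sigma-\mu^2+\kappa-Q_H(\bm y).
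\]
Subtract this from $\bm x^\T J\bm x=\sigma^2$.
\end{proof}

\subsection{The function $Q$ on paths and trees}

From now on $\lambda\ge3$. Write $\lambda=2\cosh t$ with $t>0$, and set
\[
f(k)=\lambda-2\sinh t\,\tanh\frac{(k+1)t}{2}.
\]
Since $\tanh$ is strictly increasing and strictly concave on $(0,\infty)$, the function $f$ is strictly decreasing and strictly convex on $[1,\infty)$.

\begin{lemma}\label{lem-tree}
Let $T$ be a tree of order $k\ge1$.
\begin{enumerate}[(i)]
\item If $T$ is a path, then $\max_{\bm y}Q_T(\bm y)=f(k)$.
\item If $T$ is not a path, then $Q_T(\bm y)>f(k)$ for some $\bm y$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof of (i)}]
Number the vertices $1,\dots,k$ along the path. Put $h=(k+1)t/2$ and
\[
z_i=\frac{\cosh(h-it)}{\cosh h}\qquad(0\le i\le k+1).
\]
Then $z_0=z_{k+1}=1$, and $\lambda z_i=z_{i-1}+z_{i+1}$ for $1\le i\le k$. Hence $\bm z=(z_1,\dots,z_k)^\T$ satisfies $M_T\bm z=\bm b_T$; this includes the case $k=1$, where both sides equal $2$. It follows that
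\[
Q_T(\bm y)=\bm b_T^\T\bm z-(\bm y-\bm z)^\T M_T(\bm y-\bm z).
\]
The matrix $M_T$ is positive definite, because $\lambda>2$ and all degrees are at most $2$. So the maximum of $Q_T$ is
\[
\bm b_T^\T\bm z=z_1+z_k=\frac{2\cosh(h-t)}{\cosh h}=2\cosh t-2\sinh t\,\tanh h=f(k).
\]

\noindent{\bf Proof of (ii).}
For $P_2$, the equation $M_{P_2}\bm z=\bm b_{P_2}$ gives $z_1=z_2=\frac1{\lambda-1}$, so $f(2)=\frac{2}{\lambda-1}$. A tree that is not a path has $k\ge4$ and contains three pairwise nonadjacent leaves. Let $\bm y$ equal $1/\lambda$ on these three leaves and $0$ elsewhere. As $\lambda\ge3$,
\[
Q_T(\bm y)=\frac6\lambda-\frac3\lambda=\frac3\lambda\ge\frac{2}{\lambda-1}=f(2)>f(k).\qedhere
\]
\end{proof}

\subsection{Balancing the orders}

\begin{lemma}\label{lem-balance}
Let $k_1^*,\dots,k_c^*$ be the orders of the paths in $P_{n,c}$. If $k_1,\dots,k_c$ are positive integers with sum at most $n$, then $\sum_i f(k_i)\ge\sum_i f(k_i^*)$. Equality forces $(k_i)$ to be a permutation of $(k_i^*)$.
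\end{lemma}

\begin{proof}
Let $q=\lfloor n/c\rfloor$, and let $L$ be the affine function that agrees with $f$ at $q$ and $q+1$. It has negative slope, and strict convexity gives $f(k)>L(k)$ for every other positive integer $k$. Since each $k_i^*$ is $q$ or $q+1$,
\[
\sum_i f(k_i)\ge\sum_i L(k_i)\ge\sum_i L(k_i^*)=\sum_i f(k_i^*).
\]
Equality requires all $k_i\in\{q,q+1\}$ and $\sum_i k_i=n$. These conditions determine the $k_i$ up to order.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $c=s+1$ and $F=P_{n,c}$. As $c\ge2$, any two vertices adjacent in $F$ have a common neighbor in $\overline F$. Thus $\overline F\in\mathcal G(m)$ and $D(\overline F)+I=J+A(F)$. Let
\[
\lambda=\rho(\overline F)+1
\]
be the largest eigenvalue of this matrix. Its row sums lie between $n$ and $n+2$, so $3\le n\le\lambda\le n+2$. We use this value of $\lambda$ in all the lemmas.

Suppose that $G\in\mathcal G(m)$ satisfies $\rho(G)\le\rho(\overline F)$, and let $H=\overline G$. It suffices to prove that $H\cong F$. Distinct nonadjacent vertices of $G$ are at distance at least $2$, so $0\le J+A(H)\le D(G)+I$ entrywise. The largest eigenvalue of $J+A(H)$ is therefore at most $\rho(G)+1\le\lambda$. That is,
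\begin{equation}\label{eq-rayleigh}
\bm x^\T\bigl(J+A(H)-\lambda I\bigr)\bm x\le0\qquad\text{for all }\bm x\in\mathbb R^{V(H)}.
\end{equation}

\begin{claim}\label{claim-order}
The graph $H$ has $n$ vertices and $n-c$ edges.
\end{claim}

\begin{proof}[Proof of Claim]
The order $N$ of $G$ is at least $n$, because $m>\binom{n-1}2$. If $N\ge n+1$, then $e(H)\ge\binom N2-\binom{N-1}2=N-1$. Taking $\bm x=\one$ in \eqref{eq-rayleigh} gives $\lambda\ge N+2e(H)/N>N+1\ge n+2$, which is false. So $N=n$ and $e(H)=\binom n2-m=n-c$.
\end{proof}

Lemma \ref{lem-identity} now applies to both $F$ and $H$, with the same $\mu$ and $\kappa$.

\begin{claim}\label{claim-compare}
For every $\bm y\in\mathbb R^{V(H)}$, we have $Q_H(\bm y)\le\sum_{i=1}^c f(k_i^*)$.
\end{claim}

\begin{proof}[Proof of Claim]
By \eqref{eq-identity} and \eqref{eq-rayleigh}, we have $Q_H(\bm y)\le\kappa$. Let $\bm x^*$ be the Perron vector of $J+A(F)$, scaled so that $\one^\T\bm x^*=\mu$. For the graph $F$ and the vector $\bm x^*$, both the left side of \eqref{eq-identity} and the square vanish. Hence $\kappa=Q_F(\one-\bm x^*)$, and this is at most $\sum_i f(k_i^*)$ by Lemma \ref{lem-tree}(i).
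\end{proof}

The number of vertices minus the number of edges is $1$ for a tree, at most $0$ for any other connected graph, and $c$ for $H$. So $H$ has at least $c$ tree components. Choose $c$ of them, say $T_1,\dots,T_c$, of orders $k_1,\dots,k_c$. Define $\bm y$ on each $T_i$ to be the vector supplied by Lemma \ref{lem-tree} (the maximizer if $T_i$ is a path), and let $\bm y$ be zero on the rest of $H$. By Lemmas \ref{lem-tree} and \ref{lem-balance},
\[
Q_H(\bm y)=\sum_{i=1}^c Q_{T_i}(\bm y|_{T_i})\ \ge\ \sum_{i=1}^c f(k_i)\ \ge\ \sum_{i=1}^c f(k_i^*).
\]
Claim \ref{claim-compare} forces equality in both places. The first equality shows that every $T_i$ is a path. The second shows that $(k_i)$ is a permutation of $(k_i^*)$, so these paths cover all $n$ vertices of $H$. Therefore $H\cong P_{n,c}$, that is, $G\cong\overline{P_{n,s+1}}$. \qed

\end{document}
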